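# Electronic interactions in giant icosahedral fullerenes.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interactions which act on the two lowest unoccupied triplets of C$_{60}$-like cages with $N$ atoms are derived from the Hückel model. Their leading coefficients at large $N$ are obtained in closed form. The triplets are split by $14.137\,t/N$, where $t$ is the hopping. Lattice vibrations lower the energy of an added electron by $3.762\,J/N$, where $J=(\partial t/\partial l)^2/K$ and $K$ is the spring constant of a bond. This energy is shared in the ratio $5:7$ by the symmetric and the Jahn-Teller modes, and it concentrates at the highest optical frequency. It decays with the radius as $R^{-2}$, in place of the earlier continuum estimates $R^{-4}$ (acoustic) and $R^0$ (optical). The spectrum of two electrons with a screened repulsion $U$ is found to order $1/N$, and they bind if and only if $U<9J/2$. Finally, the polarizability of the anion is shown to grow as $R^4$, and its coefficient is given.

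## I. Introduction.

C$_{60}$ is the first of an infinite family of icosahedral cages with $N=60(h^2+hk+k^2)$ atoms, $h$ and $k$ being integers. In these cages a closed shell of $\pi$ electrons is followed by two empty triplets, which receive the electrons supplied by doping. We study here how the interactions in these six orbitals change with the radius, $R\propto\sqrt N$.

The problem was posed by Guinea, González and Vozmediano [1] (hereafter GGV). They described the triplets as zero modes of a Dirac equation on a smooth sphere, with the pentagons replaced by a uniform monopole field [2]. Lattice corrections were taken to decay as $R^{-2}$, with coefficients read from C$_{60}$. They estimated level shifts proportional to $R^{-4}$ from acoustic phonons, and independent of $R$ from optical ones. For the polarizability of the anion they gave $R^3$ in their abstract and $R^4$ in a table.

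Later continuum work dealt with the conical tips at the pentagons [3–5]. The levels of large cages have been computed numerically and fitted to power laws [6,7]. Devos and Lannoo [8] found an electron-phonon coupling inversely proportional to the number of atoms in a series of aromatic molecules. We know of no derivation from the lattice of the splitting, the coupling constants or the polarizability of large cages.

Such a derivation is given here, with no fitted coefficient and with control of the errors. We borrow a positivity argument from Manolopoulos, Woodall and Fowler [9], and contour integrals of discrete exponentials from Kenyon [10] and Dubédat [11]. Sums over bonds were applied to the vibrations of C$_{60}$ by Lannoo et al. [12]. Our reduction to contact terms parallels those used for Landau levels by Haldane [13] and, in graphene, by Kharitonov [14].

Section II gives the orbitals and their splitting. Section III treats the coupling to phonons, section IV the interaction between two electrons, and section V the polarizability. Section VI summarizes the results and their limits. The statements of section II are proved in the appendices.

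## II. The electronic states of large cages.

The hamiltonian is $H=-tA$, where $A$ is the adjacency matrix of the cage and $t>0$. The bond length is our unit, and $C$ denotes constants independent of the size.

To build the cage, we tile a regular icosahedron of edge $L=3\sqrt{h^2+hk+k^2}$ with equilateral triangles of side 3, so that the corners are nodes and the rotation symmetry is kept. Two atoms, called partners, are placed at the thirds of each side. Each atom is bonded to its partner and to its two neighbors in the ring around the closest node. The rings are hexagons, except for twelve pentagons at the corners. There are $\rho=4/(3\sqrt3)$ atoms per unit area. This construction fixes the graph, but not its shape in space.

Let $w$ be a local flat complex coordinate and $r$ the distance to the closest corner. Let $\xi$ be the unit complex number which points from a node to an atom $y$ of its ring. With $\zeta=e^{2\pi i/3}$, the three neighbors $y_j$ of any atom satisfy

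$$w(y_j)=w+\beta_j,\qquad \beta_j=\zeta^j\xi,\qquad \xi(y_j)=-\zeta^{-j}\xi,\qquad j=0,1,2. \tag{1}$$

If $\psi\,\partial_w$ is a vector field, the amplitude $\psi\bar\xi$ does not depend on the choice of $w$. Taylor's formula gives

$$A(\psi\bar\xi)=-3\bar\xi^2\,\bar\partial\psi-\tfrac32\,\xi\,\partial^2\psi+O(\nabla^3\psi). \tag{2}$$

The first term is the Dirac operator, which annihilates holomorphic fields. The second is the trigonal warping.

The icosahedron is mapped conformally onto the sphere of a variable $z$ by

$$dw=\sigma f^{-1/6}dz,\qquad f=z(1-11z^5-z^{10}), \tag{3}$$

where $f$ is Klein's form [15] and $\sigma\propto L$. The sphere has three independent holomorphic vector fields $p_i\partial_z$, which transform as a vector ($T_1$) under rotations. Up to a common factor, their flat components are

$$\psi_i=p_if^{-1/6},\qquad (p_1,p_2,p_3)=\Big(\frac{1-z^2}{2},\ \frac{i(1+z^2)}{2},\ z\Big). \tag{4}$$

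They grow as $(L/r)^{1/5}$ near the pentagons. All our coefficients depend on three integrals, which appendix C gives in closed form:

$$I_n=\int|z|^{2n}|f|^{-(n+1)/3}d^2z,\qquad I_0=6.12974,\quad I_1=2.04600,\quad I_2=0.85641. \tag{5}$$

In particular, $N=\rho\sigma^2I_0$. The normalized envelopes are $\hat\psi_i=\psi_i/\sqrt{\rho\sigma^2I_1}$.

Appendices A and B prove the following. There is a constant $c>0$ such that every large cage has exactly six levels with $|\epsilon|<ct/L$. Their span has an orthonormal basis $a_i$, $b_i=\bar a_i$ in which

$$\|a_i-\hat\psi_i\bar\xi\|=O(L^{-3/5}),\qquad H=\bar\epsilon-\frac{\Delta\epsilon}{2}\sum_i\big(|a_i\rangle\langle b_i|+|b_i\rangle\langle a_i|\big)+O(tN^{-11/10}), \tag{6}$$

with

$$\Delta\epsilon=\frac{\rho I_0^2}{I_1}\,\frac tN=14.137\,\frac tN,\qquad \bar\epsilon=\frac{5\pi}{I_1}\frac{\Gamma(4/5)}{\Gamma(1/5)}\Big(\frac65\Big)^{2/5}\Big(\frac{\rho I_0}{N}\Big)^{4/5}t=7.246\,\frac{t}{N^{4/5}}. \tag{7}$$

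These cages have $N/2$ bonding and $N/2$ antibonding orbitals [9], so the six levels are the lowest empty ones. The lower triplet tends to $u_i=\sqrt2\,{\rm Re}\,a_i$ and the upper one to $g_i=\sqrt2\,{\rm Im}\,a_i$. They are $t_{1u}$ and $t_{1g}$ when the cage has a center of inversion. The mean energy is due to the pentagons and is larger than the splitting. It has to be controlled before $\Delta\epsilon$ can be extracted.

The splitting arises uniformly from all the bonds. From (4),

$$\sum_ip_i(z)p_i(z')=-\tfrac12(z-z')^2 .$$

We also have $|z''(w)/z'(w)|\le C/r$ in the hemisphere $|z|\le1$, into which any atom can be rotated. Since $\bar\xi(y)\bar\xi(y_j)=-\bar\beta_j^2$ by (1), every bond satisfies

$$\sum_i(\psi_i\bar\xi)(y)\,(\psi_i\bar\xi)(y_j)=\frac1{2\sigma^2}\,[1+O(1/r)]. \tag{8}$$

Adding (8) over the bonds leads to $\Delta\epsilon$. The orientation of the lattice drops out, so that chirality does not matter.

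Table I compares $\bar\epsilon-\Delta\epsilon/2$ with the levels published by Lin and Nori [6]. The difference is 2% for C$_{240}$ and under 1% for C$_{2940}$.

We will often average over rings. The power $\xi^m$ adds to zero on a hexagon if $0<|m|<6$. If $F$ is a product of at most four of the $\psi_i,\bar\psi_i$, then $|\nabla F|\le CL^{4/5}r^{-9/5}$, which is integrable. Hence

$$\sum_y\xi^mF=\rho\,\delta_{m0}\int F\,d^2w+O(L),\qquad |m|<6. \tag{9}$$

Moving the argument of one factor to a neighboring atom produces an error of the same order.

## III. Electron-phonon interaction.

As in GGV, each bond is a spring of constant $K$, and its hopping varies linearly with its length. We define $J=(\partial t/\partial l)^2/K$. The elongation of the bond $yy'$ couples to $\hat B=|y\rangle\langle y'|+|y'\rangle\langle y|$.

We assume that at least one atom is not coplanar with its neighbors, and that no atom has two collinear bonds. Consider any set of bond tensions in equilibrium. It vanishes on the bonds of the nonplanar atom. If one tension at an atom is zero, so are the other two. Thus it vanishes everywhere, and the linear map $D$ from displacements to elongations is onto.

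The energy can then be minimized bond by bond. For an electron in a real orbital $x$, the sum of the shifts due to all the normal modes is $-E_r$, with

$$E_r=\frac J2\sum_{\rm bonds}B^2,\qquad B=2x(y)x(y'). \tag{10}$$

In quartic sums of this type, $a_i$ can be replaced by $\hat\psi_i\bar\xi$. The $\ell^4$ norm of their difference is at most its $\ell^2$ norm, $O(L^{-3/5})$, while the $\ell^4$ norm of $\hat\psi_i$ is of order $L^{-1/2}$. The equalities in this section and the next therefore hold up to terms $o(1/N)$.

Only one constant appears in the quartic sums. The products $\psi_i\psi_j$ would span the representations $A$ and $H$, but $\sum_i\psi_i^2=0$ and only $H$ remains. Schur's lemma gives

$$\sum_y\overline{\hat\psi_i\hat\psi_j}\,\hat\psi_k\hat\psi_l=\frac{3\Lambda}{2N}\Big[\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}2-\frac{\delta_{ij}\delta_{kl}}3\Big],\qquad \Lambda=\frac{I_0I_2}{I_1^2}=1.2540. \tag{11}$$

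The factor is fixed by setting all the indices equal to 3 and using (9).

We describe an orbital $\phi\bar\xi+\phi'\xi$ by its two component envelope $(\phi,\phi')$. By (1), the operator $\hat B$ of the bond $j$ of an atom acts on the envelopes at that atom as

$$\hat B=2\begin{pmatrix}m_j&-\beta_j^2\\-\bar\beta_j^2&m_j\end{pmatrix},\qquad (m_0,m_1,m_2)=(-1,\tfrac12,\tfrac12). \tag{12}$$

The diagonal part is a Kekulé pattern, and the rest has the period of the honeycomb lattice. Neither is reduced by a power of $1/R$. The leading coupling, which GGV argued to be absent, is therefore finite.

Any real normalized orbital of either triplet has the form $\sqrt2\,{\rm Re}(\hat\psi\bar\xi)$, where $\hat\psi$ is a combination of the $\hat\psi_i$ with all coefficients real or all imaginary. Eq. (11) gives $\sum|\hat\psi|^4=\Lambda/N$, and (12) gives

$$B=2m_j|\hat\psi|^2-2\,{\rm Re}(\bar\beta_j^2\hat\psi^2).$$

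Each of the two terms has mean square $2|\hat\psi|^4$, and their product averages to zero over a ring. As there are $3/2$ bonds per atom, $\sum B^2=6\Lambda/N$.

The totally symmetric part of $B$ is its average over the triplet, $\frac23m_j\sum_i|\hat\psi_i|^2$. By (11), its squares add to $5\Lambda/2N$. The remainder belongs to the Jahn-Teller modes, of symmetry $H$. Thus,

$$E_r=3\Lambda\frac JN=3.762\,\frac JN,\qquad E_{\rm sym}=\frac{5\Lambda}4\frac JN,\qquad E_{\rm JT}=\frac{7\Lambda}4\frac JN . \tag{13}$$

Every mode contributes to $E_r$ with the same sign. No group of modes, optical or not, can give a shift which decays more slowly than $R^{-2}$.

We can also find the frequencies involved. Suppose that the bond angles tend to $120^\circ$ at all but a vanishing fraction of the atoms. The flat faced icosahedron meets this and the previous conditions. If $M$ is the carbon mass, the nonzero values of $M\omega^2/K$ are the eigenvalues of $DD^T$. A mode with normalized eigenvector $\varphi$ contributes $\frac J2\langle\varphi,B\rangle^2$ to $E_r$.

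The matrix $DD^T$ has diagonal entries 2, and its entry for two adjacent bonds is the cosine of their angle. Where the angles are $120^\circ$,

$$(DD^TB)_{yy'}=3B_{yy'}-\tfrac12(\Sigma_y+\Sigma_{y'}),$$

where $\Sigma_y$ is the sum of $B$ over the bonds of $y$. The eigenvalue equation gives $\Sigma_y=-2(\epsilon/t)\,x(y)^2$, and $\epsilon\to0$. The exceptional atoms carry a vanishing part of $\sum x^4$, because $|\psi|^4$ is integrable. Hence $\|(DD^T-3)B\|=o(\|B\|)$. All of $E_r$, except a vanishing fraction, comes from frequencies arbitrarily close to $\omega_{opt}=\sqrt{3K/M}$.

The values $\hbar\omega_{opt}=0.20$ eV and $\partial t/\partial l=4.5$ eV/Å of GGV correspond to $J\approx0.53$ eV and $E_r\approx2.0\ {\rm eV}/N$.

## IV. Interaction between two electrons.

Following GGV, we project the interaction onto the six orbitals. We consider screened electrons, with an on site repulsion $U$. Phonon exchange is taken as instantaneous, since $\omega_{opt}$ stays finite while the energy transfers tend to zero. The model is then defined by

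$$V=U\sum_y|y\rangle\langle y|\otimes|y\rangle\langle y|-J\sum_{\rm bonds}\hat B\otimes\hat B. \tag{14}$$

Let $\tau_\pm$ be the raising and lowering matrices for the two components of an envelope, and $X=\tau_+\otimes\tau_-+\tau_-\otimes\tau_+$. The projector $|y\rangle\langle y|$ acts as $1+\xi^2\tau_++\bar\xi^2\tau_-$. By (9), its tensor square averages to $1+X$. In the same way, (12) gives $\frac32\cdot4\,(\frac12+X)=3+6X$ per atom for $\hat B\otimes\hat B$. If $\Psi(y,y')$ is the envelope of a pair,

$$\langle V\rangle=\sum_y\Psi(y,y)^\dagger\,\big[\,U-3J+(U-6J)X\,\big]\,\Psi(y,y). \tag{15}$$

To this order, $V$ conserves the numbers of $a$ and $b$ electrons separately. By (11), it is also invariant under all rotations of the index $i$. The self energy $-\frac J2\sum\hat B^2$, with each $\hat B$ projected, has the same symmetries and is real. It is thus a constant, which drops out of binding energies.

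Two $a$ electrons, or two $b$ electrons, have $X=0$ and form the terms $^1A$, $^3T_1$ and $^1H$. According to (11), only $^1H$ has an amplitude at coincident points. Its interaction energy is $\frac{3\Lambda}{2N}(U-3J)$.

The mixed states are $\sum c_{ij}(a_ib_j\pm b_ja_i)/\sqrt2$, with $\sum|c_{ij}|^2=1$ and the upper sign for spin singlets. At coincident points $X=\pm1$. The bracket in (15) is then $2U-9J$ for singlets and $3J$ for triplets. It multiplies

$$\sum_y\Big|\sum c_{ij}\hat\psi_i\overline{\hat\psi_j}\Big|^2=\frac{3\Lambda}{2N}\Big[\frac12+\frac12|{\rm tr}\,c|^2-\frac13\sum\bar c_{ij}c_{ji}\Big].$$

The last bracket equals $\frac53$, $\frac56$ or $\frac16$ when $c$ is scalar ($A$), antisymmetric ($T_1$) or symmetric and traceless ($H$). The resulting energies, $V_{aa}$ and $V_{ab}$, are listed in table II.

We now add the splitting, and measure energies from $2\bar\epsilon$. In the terms $^1A$, $^3T_1$ and $^1H$, eq. (6) couples $(aa+bb)/\sqrt2$ to the mixed state with matrix element $-\Delta\epsilon$. It annihilates $(aa-bb)/\sqrt2$. The three energies in each of these terms are

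$$V_{aa},\qquad \frac{V_{aa}+V_{ab}}2\pm\sqrt{\frac{(V_{aa}-V_{ab})^2}4+\Delta\epsilon^2}. \tag{16}$$

The splitting also annihilates the terms $^3A$, $^1T_1$ and $^3H$, which stay at $V_{ab}$. This accounts for all 66 states.

Two electrons on separate cages have energy $-\Delta\epsilon$. If $U\ge9J/2$, no entry of table II is negative, and there is no binding at order $1/N$. If $U<9J/2$, the $^1A$ entry

$$W=\frac{5\Lambda}{2N}(2U-9J)$$

is negative. The spin triplet entries are nonnegative, and the $^1T_1$ entry is $W/2$. The two $^1H$ entries are at least $3W/10$ and $W/10$. Inserting these values in (16) shows that the ground state is $^1A$. Its binding energy is

$$E_b=\sqrt{W^2/4+\Delta\epsilon^2}-\Delta\epsilon-W/2>0. \tag{17}$$

Both $W$ and $\Delta\epsilon$ scale as $1/N$, so that $NE_b$ has a finite limit. The threshold $U=9J/2$ depends neither on $t$ nor on the integrals $I_n$. With the parameters above, it is about 2.4 eV.

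## V. Polarizability of the anion.

For independent electrons, adding one in the orbital $u_i$ changes the polarizability, averaged over directions, by

$$\alpha=\frac23e^2\sum_n\frac{|\langle n|{\bf r}|u_i\rangle|^2}{\epsilon_n-\epsilon_u}. \tag{18}$$

The sum runs over all levels outside the lower triplet; the filled ones account for blocked transitions. We assume that the cage keeps its rotation symmetry, and that ${\bf r}/L$ tends uniformly to a continuous function on the sphere.

The dipole vanishes within the triplet, because symmetric products of $T_1$ do not contain $T_1$. Levels outside the two triplets are at a distance of at least order $t/L$, and together they contribute $O(e^2L^3/t)$.

For the upper triplet, let

$${\bf n}=\frac{(2\,{\rm Re}\,z,\ 2\,{\rm Im}\,z,\ |z|^2-1)}{1+|z|^2},$$

with the axes chosen so that ${\bf n}$ points along ${\bf r}$ at the corners. From (4),

$$\bar p_ip_j=\tfrac14(1+|z|^2)^2(\delta_{ij}-n_in_j-i\varepsilon_{ijk}n_k).$$

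Let $\bar R$ be the average of ${\bf r}\cdot{\bf n}$ over the surface, with weight $\sum_i|\psi_i|^2$. By symmetry, the average of $r_kn_l$ is $\bar R\,\delta_{kl}/3$. The elements $\langle b_i|{\bf r}|a_j\rangle$ are $o(L)$, as they contain $\bar\xi^2$. Hence,

$$\langle u_i|r_k|g_j\rangle={\rm Im}\,\langle a_i|r_k|a_j\rangle+o(L)=-\tfrac12\bar R\,\varepsilon_{ijk}+o(L), \tag{19}$$

and, up to terms $o(R^4)$,

$$\alpha=\frac{e^2\bar R^2}{3\Delta\epsilon}=\frac{I_1}{3\rho I_0^2}\,\frac{Ne^2\bar R^2}{t}=\frac{Ne^2\bar R^2}{42.41\,t}. \tag{20}$$

For atoms placed at ${\bf r}=R\,{\bf n}$ we have $\bar R=R$. For the flat faced icosahedron, $\bar R$ is a fixed positive multiple of $L$. Of the two exponents quoted by GGV, $R^4$ is the correct one.

## VI. Conclusions.

We have derived the large size limit of the splitting of the triplets, their coupling to phonons, the screened interaction between two electrons, and the polarizability of the anion. Table III compares the results with the estimates of GGV.

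The splitting, the Jahn-Teller energy and the pair energies all decay as $1/N$. Their ratios tend to explicit constants, so none of them becomes negligible with respect to the others as the cage grows.

These results refer to a uniform hopping and to bond stretching springs. Bond alternation and changes of $t$ with curvature are left out. Section IV omits the long range repulsion and the fields created by the closed shell. In particular, the $R^5$ polarizability tabulated by GGV for the unscreened dianion is not addressed. Our bound on the relative error in (13) is only $O(N^{-1/20})$, so those values are merely indicative for C$_{60}$ itself.

## Appendix A: Counting of the low lying levels.

We show that $\|Ax\|\ge c\|x\|/L$ on a space of real vectors of codimension at most six. It follows that $A$ has at most six eigenvalues in $(-c/L,c/L)$. We write $\mathcal E=\|x\|\,\|Ax\|$.

**Smoothness of the envelopes.** Let $S$ exchange partners, and let $x_\pm=\frac12(1\pm S)x$. In each triangle, let $s_\pm$ be the sum of $x_\pm$ over the three atoms on its sides whose $\xi$ points counterclockwise. Each ring bond lies in one triangle, and each side in two. Expanding the squares gives the identity which underlies ref. [9]:

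$$\langle Sx,Ax\rangle=\langle x_+,Ax_+\rangle-\langle x_-,Ax_-\rangle=\sum_\triangle(s_+^2+s_-^2). \tag{A1}$$

This sum is at most $\mathcal E$. Thus $P=\frac12(SA+AS)$ satisfies $0\le P\le3$ and $\|Px\|^2\le3\mathcal E$. Since $\|Ax\|^2\le3\mathcal E$ and $ASx=2Px-SAx$, we get $\|Ax_\pm\|^2\le C\mathcal E$.

Now $Ax_\pm=(A_0\pm1)x_\pm$, where $A_0=A-S$ acts within the rings. On a hexagon, the eigenvectors of $A_0$ with eigenvalues $1$ and $-1$ are ${\rm Re}(\psi\bar\xi)$ and ${\rm Re}(\chi\xi^2)$. A pentagon has neither eigenvalue. Projecting ring by ring defines numbers $\psi_v,\chi_v$ at the nodes, zero at the corners, such that

$$x_-={\rm Re}(\psi_v\bar\xi),\qquad x_+={\rm Re}(\chi_v\xi^2),$$

up to vectors of squared norm at most $C\mathcal E$.

Take a triangle with nodes $v_j$ and counterclockwise side directions $\xi_j=\zeta^j\xi_0$. Consider the four linear forms

$${\rm Re}[(\psi_{v_{j+1}}-\psi_{v_j})\bar\xi_j]\quad(j=0,1,2),\qquad \sum_j{\rm Re}(\psi_{v_j}\bar\xi_j).$$

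By $Sx_-=-x_-$ and (A1), their squares, added over all triangles, are at most $C\mathcal E$. The first three vanish only for a rigid motion of the triangle, and the fourth then measures its rotation. Together, they bound the differences of the $\psi_{v_j}$. The same holds for $\chi$, because $\xi_j^2=\xi_0^3\bar\xi_j$.

Linear interpolation gives a continuous vector field $\psi$ and a quadratic differential $\chi$. Both vanish at the corners, and their $L^2$ norms satisfy

$$\|\nabla\psi\|^2+\|\nabla\chi\|^2\le C\mathcal E,\qquad \|x\|\le C(\|\psi\|+\|\chi\|+\mathcal E^{1/2}). \tag{A2}$$

**The Dirac equation in weak form.** Let $\chi'$ be another piecewise linear quadratic differential which vanishes at the corners, and let $x'={\rm Re}(\chi'_v\xi^2)$. Then $Ax'=(S-1)x'$, and

$$\langle x',Ax\rangle=\sum_{\rm sides}6\,{\rm Re}(\xi^3\partial\chi'+\xi\bar\partial\chi')\,x_-=\frac2{\sqrt3}\,{\rm Re}\int\psi\,\bar\partial\chi'\,d^2w+O(\mathcal E^{1/2}\|\nabla\chi'\|).$$

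In the last step we assign half of each side to each adjacent triangle, and replace $\psi_v$ by its mean in the triangle. Hence,

$$\Big|{\rm Re}\int\psi\,\bar\partial\chi'\,d^2w\Big|\le C\big(\|Ax\|\,\|\chi'\|+\mathcal E^{1/2}\|\nabla\chi'\|\big). \tag{A3}$$

The choice $x'={\rm Re}(\psi'_v\bar\xi)$, for which $Ax'=(S+1)x'$, gives the same inequality with $(\psi,\chi')$ replaced by $(\chi,\psi')$.

Both inequalities extend to test fields with a square integrable gradient which vanish for $r<9$. Indeed, by Poincaré's inequality, the linear interpolant of the local averages of $\chi'$ has gradient norm at most $C\|\nabla\chi'\|$, and differs from $\chi'$ by at most the same amount. An integration by parts and (A2) bound the contribution of the difference.

**Choice of the test fields.** We impose the six real conditions $\int\bar\psi\,\psi_i\,d^2w=0$. We claim that $\bar\partial\chi'=\bar\psi$ and $\bar\partial\psi'=\bar\chi$ then have solutions with

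$$\|r^{-1/2}\chi'\|\le CL^{1/2}\|\psi\|,\qquad \|r^{-1/2}\psi'\|\le CL^{1/2}\|\chi\|. \tag{A4}$$

By scaling, we may set $L=1$. Write $\chi'dw^2=q\,dz^2$ and $\psi'\partial_w=v\,\partial_z$. Near the corner $z=0$ we have $|dw/dz|\sim|z|^{-1/6}$ and $r\sim|z|^{5/6}$. The prescribed derivatives $\partial_{\bar z}q$ and $\partial_{\bar z}v$ are therefore square integrable with the weights $|z|^{2/3}$ and $|z|^{-1/3}$. By Hölder's inequality, they lie in $L^{4/3}$ and $L^2$, respectively. The other corners are equivalent.

On the smooth sphere, these equations are solvable if the sources are orthogonal to the holomorphic vector fields (for $q$) and to the holomorphic quadratic differentials (for $v$). The first condition is the one imposed, and the second is empty. Elliptic regularity and Sobolev's inequality bound $q$ in $L^4$ and $v$ in $L^{10}$. The squares of the left sides of (A4) behave as $\int|q|^2|z|^{-1/2}d^2z$ and $\int|v|^2|z|^{-3/2}d^2z$. Hölder's inequality then proves the claim.

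Let $\theta(r)$ rise smoothly from 0 at $r=9$ to 1 at $r=18$. From (A4) and an integration by parts,

$$\|\theta\chi'\|\le CL\|\psi\|,\qquad \|\nabla(\theta\chi')\|=2\|\bar\partial(\theta\chi')\|\le CL^{1/2}\|\psi\|.$$

The norm of $\psi$ in the region $r<18$ is at most $C\mathcal E^{1/2}$, because $\psi$ vanishes at the corners. Thus,

$$\int\psi\,\bar\partial(\theta\chi')\,d^2w=\|\psi\|^2+O\big((L\mathcal E)^{1/2}\|\psi\|\big).$$

We insert this in (A3), treat $\chi$ in the same way, and use (A2). The result is

$$\|x\|\le C\big[L\|Ax\|+(L\|Ax\|\,\|x\|)^{1/2}\big],$$

which implies $\|Ax\|\ge c\|x\|/L$.

## Appendix B: Calculation of the energies of the triplets.

**An exact solution around a pentagon.** We adapt the construction of refs. [10,11] to the infinite cone with a pentagon at $w=0$. An atom lies at $w=\xi(1+3m+3m'\zeta)$, with $m,m'$ integers. The numbers $n_j=\frac13[1+2\,{\rm Re}(w\bar\beta_j)]$ are then

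$$(n_0,n_1,n_2)=(1+2m-m',\ 2m'-m,\ -m-m').$$

They satisfy $\sum n_j=1$, $\sum n_j\beta_j=w$ and $\prod\beta_j^{n_j}=\xi$. We define

$$\mathcal F_y(\lambda)=\prod_j(1+\lambda\beta_j)^{-n_j},\qquad \Phi(y)=\frac{\bar\xi}{\Gamma(1/5)}\int_0^\infty\lambda^{-4/5}\mathcal F_y(\lambda)\,d\lambda, \tag{B1}$$

where the integral follows the ray $\arg\lambda=-\arg w$. A rotation by $\pi/3$ multiplies $\Phi$ by $e^{-2\pi i/5}$, so $\Phi$ is single valued on the cone.

A pole at $\lambda=-\bar\beta_j$ requires $n_j\ge1$, and it then has ${\rm Re}(\lambda w)<0$. The ray can therefore be turned by any angle smaller than $\pi/2$. This allows us to use the ray of $y$ for its three neighbors.

The neighbor $y_k$ has bond vectors $-\beta_j$, exponents $1-n_j-\delta_{jk}$, and $\bar\xi(y_k)=-\zeta^k\bar\xi$. Hence $\bar\xi(y_k)\mathcal F_{y_k}$ equals $\zeta^k(1-\lambda\zeta^k\xi)$ times a factor independent of $k$. The three terms add to zero, and $A\Phi=0$ at every atom.

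For the behavior at large $r=|w|$, we use $\mathcal F(\lambda)=\bar\xi\lambda^{-1}\overline{\mathcal F(1/\bar\lambda)}$. It gives

$$\Gamma(1/5)\,\Phi=\bar\xi\,G_{1/5}+\bar\xi^2\,\overline{G_{4/5}},\qquad G_s=\int_{|\lambda|<1}\lambda^{s-1}\mathcal F\,d\lambda .$$

On the ray, with $\tau=|\lambda|\le1$ and $\gamma_j={\rm Re}(w\bar\beta_j)/r$,

$$|\mathcal F|^2=\frac1{1+\tau^2}\prod_j\Big(1+\frac{2\tau\gamma_j}{1+\tau^2}\Big)^{-n_j}.$$

No factor exceeds 1, because $n_j\gamma_j\ge0$. One index has $\gamma_j\ge\frac12$ and $n_j\ge r/3$. Thus $|\mathcal F|\le(1+\tau/2)^{-r/6}$, and the range $\tau>r^{-1/2}$ is negligible. In the remaining range,

$$\mathcal F=e^{-\lambda w}\big[1+\tfrac12\lambda^2\xi^3\bar w+O(r\tau^3+r^2\tau^4)\big].$$

Integrating term by term, we obtain

$$\Phi=Y+\kappa\,\bar\xi^2\bar w^{-4/5}+\tfrac3{25}\,\xi^2\bar w\,w^{-11/5}+O(r^{-9/5}),\qquad Y=\bar\xi w^{-1/5},\quad \kappa=\frac{\Gamma(4/5)}{\Gamma(1/5)}. \tag{B2}$$

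**Trial states.** Near the corner $k$, $(w/L)^{6/5}$ is a holomorphic coordinate on the sphere. Hence $\psi_i$ is a series in the powers $(w/L)^{(6m-1)/5}$, $m\ge0$. Its first term is $c_{ki}w^{-1/5}$, its second is linear, and its third has exponent $11/5$. From (3) and (4),

$$\sum_i|c_{ki}|^2=\tfrac12(6\sigma/5)^{2/5}.$$

Let $\eta_k$ be a fixed smooth function of $r/L$ around that corner, equal to 1 for $r<L/5$ and to 0 for $r>L/3$. We take

$$Z_i=\psi_i\bar\xi+\delta Z_i,\qquad \delta Z_i=\sum_kc_{ki}\eta_k(\Phi-Y).$$

By (B2), $\|\delta Z_i\|=O(L^{2/5})$ and $\sum_y|\delta Z_i|=O(L^{7/5})$. As $A\Phi=0$,

$$AZ_i=\mathcal R_i+\sum_kc_{ki}[A,\eta_k](\Phi-Y),\qquad \mathcal R_i=A(\psi_i\bar\xi)-\sum_kc_{ki}\eta_kAY .$$

The singular term of $\psi_i$ cancels in $\mathcal R_i$, and $A$ annihilates the linear term. Eq. (2) then shows that $\mathcal R_i=O(L^{-2})$ at every atom. Evaluating the commutator with (1) and (B2), we find

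$$AZ_i=3\kappa\,\bar\xi\sum_kc_{ki}\bar w^{-4/5}\partial\eta_k+\xi\,\Theta_i+O(L^{-9/5}r^{-4/5}), \tag{B3}$$

where

$$\Theta_i=-\tfrac32\partial^2\psi_i+\tfrac9{25}\sum_kc_{ki}w^{-11/5}(\eta_k+\bar w\bar\partial\eta_k).$$

This field is $O(L^{-2})$, and its gradient is $O(L^{-11/5}r^{-4/5})$. In particular, $\|AZ_i\|=O(L^{-3/5})$.

**Matrix elements.** The $Z_i$ transform as a vector. By Schur's lemma, the matrices $\langle Z_i,Z_j\rangle$, $\langle\bar Z_i,Z_j\rangle$, $\langle Z_i,AZ_j\rangle$ and $\langle\bar Z_i,AZ_j\rangle$ are multiples of the identity. We call the factors $\mathcal N,\mathcal N',\mathcal A,\mathcal A'$. From (9) and the bound on $\delta Z_i$,

$$\mathcal N=\rho\sigma^2I_1+O(L^{7/5}),\qquad \mathcal N'=O(L^{7/5}).$$

In $\mathcal A$, the term $\langle\delta Z_i,AZ_i\rangle$ is $O(L^{-1/5})$. We pair the three terms of (B3) with $\psi_i\bar\xi$. The last one gives $O(L^{-3/5})$. The second gives $\sum\xi^2\bar\psi_i\Theta_i$, which is $O(1/L)$ after averaging over rings.

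The first gives an integral, with an error $O(L^{-3/5})$. Only the leading term of $\psi_i$ survives the integration over the angle $5\pi/3$ of the cone. Since $\partial\eta=(\bar w/2r)\,d\eta/dr$, each corner contributes $-\frac{5\pi}2\kappa\rho|c_{ki}|^2$. Adding the twelve corners and averaging over $i$,

$$\mathcal A=-5\pi\kappa\rho\,(6\sigma/5)^{2/5}+O(L^{-1/5}).$$

In $\mathcal A'$, the sums $\sum_y\delta Z_i\,A\,\delta Z_i$ and $\sum_y\delta Z_i\,\eta_kAY$ vanish. The reason is that the fivefold rotation about a corner multiplies their terms by $e^{-4\pi i/5}$. The sum $\sum_y\delta Z_i\mathcal R_i$ is $O(L^{-3/5})$. What remains is one third of the sum of (8) over the $3N$ ordered pairs of neighbors:

$$\mathcal A'=\frac N{2\sigma^2}+O(L^{-3/5})=\frac{\rho I_0}2+O(L^{-3/5}).$$

**The true eigenstates.** On the six dimensional span of the $Z_i$ and $\bar Z_i$, we have $\|Ax\|\le CL^{-8/5}\|x\|$. Thus $A$ has at least six eigenvalues of size $O(L^{-8/5})$. By appendix A, all the others are at least $c/L$ in modulus.

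Let $\Pi$ project onto the six eigenstates. For unit vectors $x,x'$ in the trial space,

$$\|(1-\Pi)x\|\le CL^{-3/5},\qquad |\langle x',A(1-\Pi)x\rangle|\le CL^{-11/5}.$$

The vectors $\Pi Z_i/\sqrt{\mathcal N}$ and their conjugates are orthonormal up to $O(L^{-3/5})$. Their symmetric orthonormalization defines $a_i$ and $b_i=\bar a_i$. It changes the matrix elements of $A$, which are $O(L^{-8/5})$, by $O(L^{-11/5})$. To that accuracy,

$$\bar\epsilon=-t\mathcal A/\mathcal N,\qquad \Delta\epsilon=2t\mathcal A'/\mathcal N .$$

Inserting $\sigma^2=N/(\rho I_0)$ gives (6) and (7).

## Appendix C: Calculation of the integrals.

With $u=z^5$ and $s=(n+1)/6$,

$$I_n=\frac15\int\big|u^{s-1}(u_1-u)^{-s}(u_2+u)^{-s}\big|^2d^2u,\qquad u_{1,2}=\frac{5\sqrt5\mp11}2 .$$

By the Schwarz-Christoffel formula, a primitive of the function between bars maps the upper half plane onto a parallelogram of angle $\pi s$. Hence $I_n$ is $2/5$ of the area of that parallelogram.

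Its sides are the integrals of the modulus over $(0,u_1)$ and $(-u_2,0)$. Let $F_s(x)={}_2F_1(s,1-s;1;x)$ and $x_0=u_1/(u_1+u_2)$. By Euler's integral, the sides are $F_s(x_0)$ and $F_s(1-x_0)$, each multiplied by $\pi(5\sqrt5)^{-s}/\sin\pi s$. Therefore,

$$I_n=\frac{2\pi^2}{5\sin\pi s}\,125^{-s}F_s(x_0)F_s(1-x_0),\qquad x_0=\frac12-\frac{11}{10\sqrt5}.$$

As $x_0=0.008065\ldots$, a few terms of the power series of $F_s(x_0)$ and of the logarithmic series of $F_s(1-x_0)$ give the values in (5).

## References.

[1] F. Guinea, J. González and M. A. H. Vozmediano, Phys. Rev. B **47**, 16576 (1993); cond-mat/9212022.

[2] J. González, F. Guinea and M. A. H. Vozmediano, Phys. Rev. Lett. **69**, 172 (1992); Nucl. Phys. B **406**, 771 (1993).

[3] P. E. Lammert and V. H. Crespi, Phys. Rev. Lett. **85**, 5190 (2000).

[4] D. V. Kolesnikov and V. A. Osipov, cond-mat/0510636.

[5] A. Roy and M. Stone, arXiv:0909.1569.

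[6] Y.-L. Lin and F. Nori, cond-mat/9312040.

[7] B. Dietz et al., Phys. Rev. Lett. **115**, 026801 (2015); arXiv:1503.04077.

[8] A. Devos and M. Lannoo, Phys. Rev. B **58**, 8236 (1998).

[9] D. E. Manolopoulos, D. R. Woodall and P. W. Fowler, J. Chem. Soc. Faraday Trans. **88**, 2427 (1992).

[10] R. Kenyon, Invent. Math. **150**, 409 (2002).

[11] J. Dubédat, arXiv:1110.2808.

[12] M. Lannoo, G. A. Baraff, M. Schlüter and D. Tománek, Phys. Rev. B **44**, 12106 (1991).

[13] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[14] M. Kharitonov, Phys. Rev. B **85**, 155439 (2012); arXiv:1103.6285.

[15] F. Klein, *Vorlesungen über das Ikosaeder* (Teubner, Leipzig, 1884).

**Table I.** Energy of the lower triplet, in units of $t$.

| $N$ | 60 | 240 | 540 | 960 | 1500 | 2940 |
|---|---|---|---|---|---|---|
| $\bar\epsilon-\Delta\epsilon/2$, from eq. (7) | 0.1561 | 0.0609 | 0.0341 | 0.0224 | 0.01614 | 0.00977 |
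| Ref. [6] | 0.1386 | 0.0597 | 0.0337 | 0.0222 | 0.01597 | 0.00969 |

**Table II.** Interaction energies of two electrons, as coefficients of $\Lambda/N$. A dash marks terms excluded by the Pauli principle.

| Term | $V_{aa}=V_{bb}$ | $V_{ab}$ |
|---|---|---|
| $^1A$ | $0$ | $\frac52(2U-9J)$ |
| $^3T_1$ | $0$ | $\frac{15}4J$ |
| $^1H$ | $\frac32(U-3J)$ | $\frac14(2U-9J)$ |
| $^3A$ | – | $\frac{15}2J$ |
| $^1T_1$ | – | $\frac54(2U-9J)$ |
| $^3H$ | – | $\frac34J$ |

**Table III.** Dependence on the size of the cage.

| Quantity | Estimate of GGV | Leading term | Scaling |
|---|---|---|---|
| Splitting of the triplets | $R^{-2}$, fitted coefficient | $14.137\,t/N$ | $R^{-2}$ |
| Shift due to phonons | $R^{-4}$ (acoustic), $R^0$ (optical) | $3.762\,J/N$ | $R^{-2}$ |
| Jahn-Teller part | not given | $2.195\,J/N$ | $R^{-2}$ |
| Pair binding, $U<9J/2$ | not given | eq. (17) | $R^{-2}$ |
| Polarizability of the anion | $R^3$ or $R^4$ | $Ne^2\bar R^2/(42.41\,t)$ | $R^4$ |
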